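\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\newcommand{\X}{\mathsf X}\newcommand{\Y}{\mathsf Y}\newcommand{\0}{\mathsf 0}
\newcommand{\cD}{\mathcal D}\newcommand{\cX}{\mathcal X}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\title{Limit cycles in planar, quadratic mass-action networks\\ with few reactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We count the limit cycles of mass-action networks with two species and at most bimolecular reactant complexes. For networks with up to four reactions and product molecularity at most three, Banaji, Boros and Hofbauer classified the generic local bifurcations and asked how many limit cycles can occur. We prove that, for all rate constants, there is at most one, and that it is hyperbolic, with a single exception: the network admitting a Bautin bifurcation, where the maximum is exactly two. With three reactions, uniqueness holds for arbitrary product molecularity. With four it does not, and we find networks with three limit cycles. We also answer the question of the same authors on homoclinic orbits, by showing that they occur in all seven networks which admit fold and Andronov--Hopf bifurcations but no Bogdanov--Takens bifurcation.
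\end{abstract}

\section{Introduction}

This paper concerns the global dynamics of small planar, quadratic mass-action networks. Its starting point is the classification by Banaji, Boros and Hofbauer \cite{BBH} of the generic bifurcations of positive equilibria in such networks with at most four reactions and molecularity at most three. They found 198 networks admitting Andronov--Hopf bifurcation. Only one of these,
\begin{equation}\label{bautin}
2\X\to3\X\qquad \X+\Y\to3\X\qquad \X\to\0\qquad \0\to\X+2\Y,
\end{equation}
admits a Bautin bifurcation, and thereby two small limit cycles.

A local classification does not control large orbits, and two questions about these were left open in \cite{BBH}. The first is whether any network other than \eqref{bautin} has several limit cycles. A theorem of Coppel \cite{C89} excludes this for the 106 of the 198 networks which have an invariant axis. It says nothing about 91 others, and gives no bound for \eqref{bautin}. The second is whether homoclinic orbits occur in the seven networks which admit fold and Andronov--Hopf bifurcations, but no Bogdanov--Takens bifurcation.

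We answer both. The maximum number of limit cycles, counted with multiplicity, is two for \eqref{bautin} and at most one for every other network in the class (Theorem~\ref{main}). The same theorem gives uniqueness for all planar, quadratic networks with three reactions, whose Andronov--Hopf bifurcations were determined in \cite{BBH3}. All seven networks admit homoclinic orbits (Theorem~\ref{hom}). Finally, the restriction on molecularity is needed: without it, four reactions can produce three limit cycles (Theorem~\ref{three}). No computer enumeration is used.

As is customary for quadratic systems \cite{C89,Ye}, we pass to Li\'enard equations $\ddot s+f\dot s+g=0$. Our uniqueness criteria are variants of those of Coppel \cite{C89} and Zhang \cite{Z}. For the bound of two we fit a model equation to each half-orbit and follow the fitted parameters along it. This strategy is due to the recent work on quintic Li\'enard systems \cite{OAI}, and was developed further by Cao, Chen and Tang \cite{CCT}. Their conditions concern $f/g$ as a function of $\int g$. Ours concern $g/f$ as a function of $\int f$, so that the models are linear oscillators.

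Section~\ref{sec:pre} contains definitions and the criteria for Li\'enard equations. Section~\ref{sec:lc} proves the upper bounds. Section~\ref{sec:hom} treats homoclinic orbits and Section~\ref{sec:high} higher molecularity. Section~\ref{sec:con} lists what remains open.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic definitions}

We use the terminology of \cite{BBH}, and call reactant complexes \emph{sources}. A network on the species $\X,\Y$ is \emph{quadratic} if its sources have molecularity at most two, and \emph{trimolecular} if all its complexes have molecularity at most three. A reaction $i\X+j\Y\to i'\X+j'\Y$ with rate constant $\kappa>0$ contributes $\kappa x^iy^j(i'-i,j'-j)$ to the mass-action equation, which we write as
\[
\dot x=\sum_{i+j\le2}a_{ij}x^iy^j,\qquad \dot y=\sum_{i+j\le2}b_{ij}x^iy^j .
\]
Note that $a_{0j},b_{i0}\ge0$. Periodic orbits in the nonnegative quadrant are positive. A \emph{limit cycle} is an isolated periodic orbit. \emph{We always count limit cycles with multiplicity}, so that ``at most one'' includes hyperbolicity.

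\begin{lemma}[\cite{C66,C89}]\label{quad}
In a planar quadratic system, every periodic orbit surrounds exactly one equilibrium, and its eigenvalues are nonreal. If the system has an invariant line, it has at most one limit cycle.
\end{lemma}

We call the surrounded equilibrium the \emph{focus}.

\subsection{Li\'enard equations and their arcs}

Consider, with coefficients analytic on an interval,
\begin{equation}\label{lien}
\ddot s+\varphi(s)\dot s^2+f(s)\dot s+g(s)=0,\qquad\text{and put}\quad \Psi=(g'+\varphi g)f-gf'.
\end{equation}
Let $E=\exp\int\varphi$. In the coordinate $\int E\,ds$, the term $\varphi$ disappears, $g$ becomes $Eg$, and $f$ and $\Psi$ are unchanged. In this section we therefore take $\varphi=0$. We count only periodic orbits which come from a quadratic system, so each surrounds one equilibrium, at which $g'>0$.

A periodic orbit has multiplier $\exp(-\oint f\,dt)$. As $\oint f\dot s^2dt=0$, it can be a limit cycle only if $f$ changes sign on it. If all periodic orbits around an equilibrium are hyperbolic with the same stability, there is at most one.

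Call \eqref{lien} \emph{simple} if $f$ has a single zero $s_0$ and changes sign there. Reversing time if necessary, we then assume $(s-s_0)f\ge0$. Put $z=\int_{s_0}^sf$, and let $\lambda_+(z)$ and $\lambda_-(z)$ be the values of $g/f$ to the right and left of $s_0$. They are integrable at $z=0$. With $d\tau=f\,dt$, each side becomes
\[
z_{\tau\tau}+z_\tau+\lambda(z)=0 .
\]
An \emph{arc} is a solution which leaves $z=0$ with speed $a>0$, rises to a level $Z$ with $\lambda(Z)>0$, and returns after time $T$ with speed $b>0$. Let $U(z)$, $W(z)$ be its upward and downward speeds at level $z$, and $T(z)$ the time spent above that level. Then
\begin{equation}\label{arc}
U'=-1-\frac\lambda U,\qquad W'=1-\frac\lambda W,\qquad T'=-\frac1U-\frac1W,\qquad U^2-W^2=2\int_z^Z(U+W).
\end{equation}
By Liouville's formula, $b\,db=e^{-T}a\,da$. A periodic orbit is a pair of arcs, for $\lambda_+$ and $\lambda_-$, with the same $a$ and $b$, and $\oint f\,dt=T_+-T_-$. Any two periodic orbits are nested.

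\begin{lemma}\label{comp}
Consider arcs for $\lambda_1$ and $\lambda_2$ with $a_1=a_2$.
\begin{enumerate}[(i)]
\item If $\lambda_1<\lambda_2$, apart from isolated equalities, then $b_1<b_2$.
\item Suppose $b_1=b_2$, and that $\lambda_1-\lambda_2$ has the sign of $z-z_*$. Suppose also that an affine function $L$ satisfies $L(z_*)>0$, and $\lambda_1\ge L\ge\lambda_2$ on the respective arcs for $z>z_*$. Then $T_1<T_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z_0=\min(Z_1,Z_2)$. By \eqref{arc}, after multiplication by positive integrating factors, $U_1^2-U_2^2$ and $W_1^2-W_2^2$ both have derivatives with the sign of $\lambda_2-\lambda_1$. If both are positive on $(0,Z_0)$, then $Z_1\ge Z_2$, and the last identity in \eqref{arc} gives $b_1<b_2$. Assuming $b_1\ge b_2$ in (i) thus gives a contradiction.

In (ii), the same contradiction arises unless $z_*<Z_1<Z_2$. So the two upward branches meet at a level above $z_*$, and so do the two downward branches. Below these points the first arc is faster. As $L(Z_2)\ge\lambda_2(Z_2)>0$, we have $L>0$ on $[z_*,Z_2]$. There $m=z_\tau/L$ satisfies
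\[
m_\tau=-m-L'm^2-\lambda/L .
\]
Since $\lambda_1/L\ge1\ge\lambda_2/L$, the first arc gets from the upward meeting point to its top, where $m=0$, no later than the second. The same holds in backward time from the other meeting point.
\end{proof}

\begin{corollary}\label{one}
A simple equation has at most one limit cycle in each of the following cases.
\begin{enumerate}[(a)]
\item $\lambda_+-\lambda_-$ does not change sign. (Then there is none.)
\item $\lambda_\pm=L\pm h$, where $L$ is affine and $h$ has a single zero.
\item For some $k$, $g/f-kz$ is strictly monotone in $s$, in the same sense on both sides of $s_0$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (a), apply Lemma~\ref{comp}(i), unless $\lambda_+\equiv\lambda_-$, in which case no periodic orbit is isolated. In (c), one of $\lambda_\pm-kz$ increases with $z$ and the other decreases; let $L$ be the line of slope $k$ through their crossing. In (b) and (c), $L(z_*)>0$, because $g/f>0$ on the side without the focus. By Lemma~\ref{comp}(ii), $T_+-T_-$ has the same strict sign on all periodic orbits.
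\end{proof}

We often have $g/f=\lambda_0+\psi$, with $\lambda_0-kz$ continuous and strictly increasing on the whole interval. Then (c) applies if $\psi$ is nondecreasing on each side of $s_0$, and (a) applies if $\psi$ has the sign of $s-s_0$. The same holds with all signs reversed.

\subsection{Comparison with linear oscillators}

For $k<1/4$ put $\omega=\sqrt{1/4-k}$ and
\[
S(T)=\frac{\sinh\omega T}{\omega},\qquad A(T)=\int_0^Te^{(T-t)/2}S(t)\,dt,\qquad B(T)=A(-T),\qquad r(k,T)=\ln\frac AB .
\]
Solving the linear equation shows that the arc of duration $T$ for $\lambda=\ell+kz$ has speeds $U=\ell A/S$ and $W=\ell B/S$ at $z=0$.

\begin{lemma}\label{model}
The function $r$ is odd and analytic in $T$, with $r_T>0$. If $k\ge0$, then $r\to\infty$ as $T\to\infty$. For $T>0$ we have $r_k>0$, $r\to0$ as $k\to-\infty$, and $F=S(A/B-B/A)$ satisfies $F_k<0$.
\end{lemma}
\begin{proof}
We have $A'=A/2+S$, $B'=-B/2+S$ and $k(A-B)=2\sinh(T/2)-S$. Hence $r_T=H/(AB)$, where $H=AB-S(A-B)$ satisfies $H(0)=H'(0)=0$ and $H''=2S\sinh(T/2)$. Also $r\sim T/3$ near $0$. The limits follow from the integrals defining $A$ and $B$.

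Write $n(Q)=-\partial_k\ln Q$. The function $n(S(t))=(\omega t\coth\omega t-1)/(2\omega^2)$ is positive and increasing in $t>0$. The numbers $n(A)$, $n(B)$, $n(A\pm B)$ are averages of it over $(0,T)$, with weights $e^{\pm(T-t)/2}S(t)$ and their sum and difference. Therefore
\[
0<n(A)<n(A+B)<n(B)<n(S(T)),\qquad n(A-B)>0 .
\]
So $r_k=n(B)-n(A)>0$, and $n(F)=n(S)+n(A+B)+n(A-B)-n(A)-n(B)>0$.
\end{proof}

Put $\cX=\partial_W-\partial_U$ and $\cD=U^{-1}\partial_U+W^{-1}\partial_W$. The next lemma does not require a simple equation. For $k=0$ it is a form of Zhang's theorem \cite{Z}.

\begin{lemma}\label{zhang}
Let $0\le k<1/4$. If $\Psi-kf^3\le0$ along a periodic orbit, and does not vanish identically, then the orbit is hyperbolic and attracting.
\end{lemma}
\begin{proof}
The orbit consists of graphs $\dot s=U(s)$ and $\dot s=-W(s)$, along which $d/ds=f\cX-g\cD$. Define $\Theta(U,W)$ by $r(k,\Theta)=\ln(U/W)$, and put $\mu=A(\Theta)/(US(\Theta))$. Both are analytic and have the sign of $U-W$. For $U>W$, they are the values of $T$ and $1/\ell$ for the linear arc with speeds $U,W$. So by \eqref{arc} and analyticity,
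\[
(\cX-\mu^{-1}\cD)\Theta=-1/U-1/W,\qquad(\cX-\mu^{-1}\cD)\mu=-k\mu^2 .
\]
With $\varepsilon=\mu g-f$ it follows that, along the orbit,
\begin{gather*}
\Theta'=-f\,(1/U+1/W)-\varepsilon\,\cD\Theta/\mu,\\
g\varepsilon'=\Psi-kf^3+c\,\varepsilon,\qquad c=g'-kf(2f+\varepsilon)-g^2\,\cD\mu/\mu .
\end{gather*}
The quotients by $\mu$ are analytic, as $\cD$ is tangent to the diagonal $U=W$. Moreover $\cD\Theta/\mu<0$.

Near an extreme value $\bar s$ of $s$ we have $U^2\sim2|g||s-\bar s|$ and $U^2-W^2=O(U^3)$. Hence $\Theta\to0$ and $\varepsilon$ is bounded. As $\mu\sqrt{UW}$ is an odd function of $\ln(U/W)$ with positive slope at $0$, we also have $-\cD\mu/\mu\ge1/(2U^2)$ there. Thus $\int c/|g|\,ds$ diverges to $+\infty$ at both extremes.

If $\varepsilon$ were negative at some point, the second equation would drive it to $-\infty$ at the extreme on the same side of the focus. So $\varepsilon\ge0$, and $\varepsilon\not\equiv0$. Integrating the first equation gives $\oint f\,dt=-\int\varepsilon\,(\cD\Theta/\mu)\,ds>0$.
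\end{proof}

\begin{lemma}\label{two}
Suppose that the branches $\lambda_\pm$ of a simple equation can be labelled $\lambda_1,\lambda_2$ so that $\lambda_1'<0<\lambda_1''$ and $\lambda_2''<0$. Then there are at most two limit cycles.
\end{lemma}
\begin{proof}
\emph{The fit.} By Lemma~\ref{model}, each point $(U,W,T)$ of $\Omega=\{0<\ln(U/W)<r(0,T)\}$ belongs to exactly one linear arc with $k<0$. Its parameters $k$ and $\ell>0$ are smooth on $\Omega$, with $k_T<0$ and $\cD k<0$.

Take an arc of $\lambda=\lambda_i$ and a level $z>0$ at which $(U,W,T)\in\Omega$. Let $L$ be the fitted affine function, with $L(z)=\ell$ and $L'=k$. The two arcs above $z$ have equal speeds and durations, so by Lemma~\ref{comp}, $\lambda-L$ changes sign twice on $(z,Z)$. Hence $k$ is a value of $\lambda'$ on this interval, and $e=\lambda(z)-\ell$ is positive for $i=1$ and negative for $i=2$.

Since $k$ is constant along linear arcs, \eqref{arc} gives $k'=-e\,\cD k$. So an arc of $\lambda_2$ which lies in $\Omega$ at level $0$ does so at all levels below $Z$. An arc of $\lambda_1$ lies in $\Omega$ at all these levels: by Lemma~\ref{comp}(ii), it lasts longer than the arc with constant force and the same speeds.

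\emph{Dependence on $a$.} Put $\sigma=T_a/(UU_a)$. Differentiating \eqref{arc} in $a$, and using $WW_a=e^{-T}UU_a$, gives
\[
\sigma'=\sigma/U+U^{-3}+e^{-T}W^{-3},
\]
in which $\lambda$ does not appear. Also $\sigma=\xi(T)/(UW)$, where $\xi$ solves the variational equation with $\xi(0)=0$, $\xi_\tau(0)=1$. For linear arcs, $\sigma$ therefore equals
\[
\sigma_0(U,W,T)=\frac{e^{-T/2}S}{UW}=\frac{e^{-T/2}F(k,T)}{U^2-W^2}.
\]
Since $\cD$ annihilates $T$ and $U^2-W^2$, Lemma~\ref{model} gives $\cD\sigma_0>0$. The difference $D=\sigma-\sigma_0$ satisfies
\[
D'=D/U+e\,\cD\sigma_0 .
\]
As $z\to Z$, $k$ stays bounded, so $\xi(T)$ and $e^{-T/2}S$ are both $T-T^2/2+O(T^3)$. As $UW$ has order $T^2$, we get $D\to0$. Consequently $D_1<0<D_2$ at level $0$. At that level, the chain rule gives $dk/da=k_T\,aD$. Thus $k_1(a)$ increases, and $k_2(a)$ decreases wherever it is defined. In particular, once defined, $k_2$ remains so as $a$ grows.

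\emph{Counting.} Between two periodic orbits there is no equilibrium, so both arcs exist for all intermediate $a$. Periodic orbits are the zeros of $\Delta=b_1^2-b_2^2$, and $\Delta'=2a(e^{-T_1}-e^{-T_2})$. Suppose $\Delta'\ge0$ at a zero. Then $T_2\ge T_1$, so $k_2$ is defined and $k_2\le k_1$. For larger $a$ we have $k_2<k_1$, so $\Delta'>0$ at all later zeros. At a zero with $\Delta'=0$ we have $\Delta''=2a^2e^{-T}(D_2-D_1)>0$. Hence $\Delta$ has at most two zeros, counted with multiplicity.
\end{proof}

We close this section with a test which is used twice below.

\begin{lemma}\label{cubic}
Let $s=\ln\xi$, $f=\pm\gamma(\xi-\xi_0)(\xi+p)/\xi$ and $g=nN(\xi)/\xi$. Here $\gamma,n,p$ and $b=\xi_0-p$ are positive, and $N=\xi^3+N_2\xi^2+N_1\xi+N_0$. Put
\[
R(N)=p+\frac{N_1}{\xi_0}-\frac{bN_0}{p\xi_0^2},\qquad N^*=N-\frac{N(\xi_0)}{\xi_0}\xi,\qquad R=\min\{R(N),R(N^*)\}.
\]
There is at most one limit cycle if
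\[
\mathrm{(A)}\quad R\le 27b/4,\qquad\text{or}\qquad\mathrm{(B)}\quad b\le\sqrt2\,p\ \text{ and }\ R\le(2p+b)^2/p .
\]
\end{lemma}
\begin{proof}
Up to a positive factor, $g/f=\lambda_0+\psi$, where $\lambda_0=\xi+\text{const}+pR/(\xi+p)$ and
\[
\psi=\frac{N(\xi_0)}{\xi_0+p}\Big(\frac1{\xi-\xi_0}-\frac{p^2/\xi_0^2}{\xi+p}\Big)\ \text{ if }N(\xi_0)\le0,\qquad
\psi=\frac{N(\xi_0)\,\xi}{\xi_0(\xi-\xi_0)(\xi+p)}\ \text{ otherwise}.
\]
The first $\psi$ is nondecreasing on each side of $\xi_0$, and the second has the sign of $\xi-\xi_0$. By Corollary~\ref{one}, it suffices to find $\kappa$ such that
\[
V(\xi)=\xi-\frac{pR\,\xi}{(\xi+p)^2}-\kappa\,\frac{(\xi-\xi_0)(\xi+p)}{\xi}\ge0\qquad(\xi>0),
\]
with isolated zeros. Under (A) take $\kappa=1$. Then $V>b(\xi+p)/\xi-pR\xi/(\xi+p)^2\ge0$, since $(\xi+p)^3\ge27p\xi^2/4$.

Under (B) we have
\[
V\ge\frac{(\xi-\xi_0)(\xi+p)}\xi\,(\Phi(\xi)-\kappa),\qquad\Phi(\xi)=\frac{\xi^2(\xi+\xi_0+2p)}{(\xi+p)^3}.
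\]
The derivative $\Phi'$ has the sign of $2p(\xi_0+2p)-b\xi$, so $\Phi$ first increases and then decreases to $1$. Take $\kappa=\Phi(\xi_0)=2\xi_0^2/(\xi_0+p)^2$. As $b\le\sqrt2\,p$, we have $\kappa\le1$, and so $\Phi-\kappa$ has the sign of $\xi-\xi_0$.
\end{proof}

\section{The number of limit cycles}\label{sec:lc}

\begin{theorem}\label{main}
Consider a planar, quadratic mass-action network which either has at most three reactions, or has four reactions and is trimolecular.
\begin{enumerate}[(i)]
\item If it is not \eqref{bautin}, up to exchanging the species, then for all rate constants it has at most one limit cycle, and this is hyperbolic.
\item Network \eqref{bautin} has at most two limit cycles, counted with multiplicity, and this bound is attained.
\end{enumerate}
\end{theorem}

The proof depends on five lemmas, each treating a family of quadratic systems.

\subsection{Five families of quadratic systems}

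\begin{lemma}\label{famI}
In $x>0$, the system $\dot x=a_0+a_1x+a_2x^2+a_3xw$, $\dot w=g_0+g_1x+g_2x^2$ has at most two limit cycles. It has at most one unless $a_0a_2>0$, $g_1g_2<0$ and $a_2g_0/(a_0g_2)>3$.
\end{lemma}
\begin{proof}
With $s=\ln x$ we get $f=a_0/x-a_2x$, so we may assume $a_0a_2>0$. After rescaling $x$ and $t$, we have $f=\sinh s$ and $g=c_0+c_1e^s+c_2e^{2s}$. With $C=\cosh s=1+z$,
\[
\lambda_\pm=c_1+2c_2C\pm\frac{H}{\sqrt{C^2-1}},\qquad H=c_0+c_1C+c_2(2C^2-1).
\]
Corollary~\ref{one} applies unless $H$ has two distinct zeros in $C>1$. In that case write $g=c_2(e^{2s}-pe^s+q)$, so that $q=a_2g_0/(a_0g_2)$ and $H=c_2(2C^2-pC+q-1)$. Then $p>4$ and $q>p-1>3$, which proves the second claim.

It also follows that any zeros of $g$ lie in $s>0$. A periodic orbit crosses $s=0$, so it surrounds the smaller zero, and hence $c_2<0$. Thus $\lambda_\pm=|c_2|(p-2C\mp h)$, where $h=H/(c_2\sqrt{C^2-1})$. We compute
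\[
(C^2-1)^{5/2}h''=3(1-p+q)+(4q-3p)(C-1)+2q(C-1)^2>0 .
\]
As $h'\to2$ at infinity, $h'<2$. So Lemma~\ref{two} applies with $\lambda_1=\lambda_-$.
\end{proof}

\begin{lemma}\label{famII}
Let $c,d>0$, and suppose that $\varepsilon\ge0$ or $h\le-\varepsilon c$. Then $\dot x=x^2-(x-c)y$, $\dot y=dx^2+\varepsilon xy-hy$ has at most one positive limit cycle.
\end{lemma}
\begin{proof}
The line $x=c$ is crossed in one direction only, so $\xi=x-c>0$ on a positive periodic orbit. With $s=\ln\xi$, $\gamma=1+\varepsilon$, $\delta=h-\varepsilon c$ and $n=d+\varepsilon$, we get
\[
-f=\gamma\xi-\delta-c^2/\xi,\qquad g=(\xi+c)^2(n\xi-\delta)/\xi .
\]
A focus requires $n,\delta>0$, and a limit cycle requires $\gamma>0$. If $\varepsilon<0$, then $\gamma<1$ and $\delta<2c$. In Lemma~\ref{cubic} we have $R(N)=(1+\gamma)p+(\delta-2c)\delta/(n\xi_0)\le2p$. So (A) holds if $p\le b$, and (B) holds otherwise.

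For $\varepsilon\ge0$ we use $u=x/y$ instead. Put $G=du^2-(1-\varepsilon)u+1$, $P=du^2+\varepsilon u$, $D=-du^2+2u-1$, $\mu=h+cd$ and $u_e=\delta/\mu\in(0,1)$. Then $\dot u=c+hu-yuG$ and $\dot y=y(yP-h)$. A periodic orbit cannot meet a ray where $G=0$, so it lies in $G>0$. Eliminating $y$ gives \eqref{lien} for $u$, with
\[
\varphi=\frac{D-P}{uG},\qquad f=-\frac{(c+hu)D}{uG},\qquad g=\frac{\mu(c+hu)(u-u_e)}G,\qquad\Psi=-\frac{\mu(c+hu)^2}{uG^3}\,K(u_e),
\]
where
\[
K(v)=2d^2u^4-(4-\varepsilon)du^3+(d+2)u^2-\varepsilon u-1+v\big[3-(3d+4-2\varepsilon)u+(7-2\varepsilon)du^2-3d^2u^3\big].
\]
If $d\ge1$, then $f\ge0$. Otherwise $D$ has zeros $u_-<1<u_+$. With $t_\pm=du_\pm=1\pm\sqrt{1-d}$ and $G_0=du^2-u+1$,
\begin{align*}
K(u_\pm)&=d(u-u_\pm)^2\big[2du^2-(4-t_\pm-\varepsilon)u+1+1/t_\pm\big],\\
K(1)&=2G_0^2-3duG_0+du^2+\varepsilon u(du^2-2du+1).
\end{align*}
Since $d=t_\pm(2-t_\pm)$, a discriminant computation shows that the square bracket is positive for $u>0$ when $t_\pm<16/9$. This always holds for $t_-$, and it holds for $t_+$ if $d\ge1/2$. If $d<1/2$, then $K(1)>0$, as $9d^2<8d$. Because $K$ is affine in $v$, we conclude that $\Psi\le0$ when $u_e\ge u_-$. Lemma~\ref{zhang} with $k=0$ settles this case.

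If $u_e<u_-$, let $g_*<g$ be the function obtained by replacing $u_e$ with $u_-$. Then $f/(Eg_*)=d(u-u_+)/(\mu uE)$ is increasing, since $K(u_-)\ge0$. Its value $\theta$ at $u_-$ is negative. Hence $f-\theta Eg>f-\theta Eg_*\ge0$. As $\oint Eg\,dt=0$, every periodic orbit is again hyperbolic and attracting.
\end{proof}

\begin{lemma}\label{famIII}
If $\beta>0$ and $0<c\le2a$, then $\dot x=a+x^2-xy$, $\dot y=\beta(c+(x-1)y)$ has at most one positive limit cycle.
\end{lemma}
\begin{proof}
Equilibria correspond to real zeros of $N=x^3-x^2+(a+c)x-a$, which are all positive. Three such zeros would have sum $1$, and reciprocals with sum at most $3$, which is impossible. So there is exactly one equilibrium $(x_e,y_e)$. From $0<c=(1-x_e)y_e\le2a=2x_e(y_e-x_e)$ we get $1/3<x_e<1$ and
\begin{equation}\label{ye}
y_e\ge\frac{2x_e^2}{3x_e-1}\ge\frac89,\qquad y_e>\frac{(1+x_e)^2}4 .
\end{equation}
The last inequality uses $8x^2-(3x-1)(1+x)^2=(1-x)(3x^2+1)$. Put $\gamma=1+\beta$.

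\emph{The case $\beta\ge1$.} With $s=\ln y$ and $u=1-c/y$, we get \eqref{lien} with $\varphi=-1/\beta$, $g=\beta(uy-u^2-a)$ and $f=f_1$, where
\[
f_\sigma=\sigma y-2+\Gamma c/y,\qquad\Gamma=\gamma+1 .
\]
Let $k=\gamma/\Gamma^2<1/4$ and $0<\sigma\le1$. Suppose that $f_\sigma$ has positive zeros $y_1,y_2$, and give $a$ the value for which $g(y_1)=0$. Then
\[
\frac g{f_\sigma}=\frac\beta\sigma\Big(1-\frac{\sigma c}{\Gamma y}+\frac{(\Gamma^2-2\gamma\sigma)y_2}{\Gamma^2(y-y_2)}\Big),
\]
and differentiating gives, for the equation with damping $f_\sigma$,
\begin{equation}\label{key}
\Psi-kf_\sigma^3=-\frac{\sigma(y-y_1)^2}{\Gamma^2y}\Big[\gamma\sigma^2(y-y_2)^2+(\Gamma^2-2\gamma\sigma)\big(y+(\beta-1)y_2\big)\Big]\le0 .
\end{equation}

We may assume $\Gamma c<1$, as otherwise $f\ge0$. If $f(y_e)\le0$, then $y_e$ lies between the zeros of $f$. So $a$ lies between the two values for which \eqref{key} applies with $\sigma=1$. As $\Psi$ is affine in $a$, Lemma~\ref{zhang} gives uniqueness.

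If $f(y_e)>0$, then by \eqref{ye} there is $\sigma\in(0,1)$ with $f_\sigma(y_e)=0$. Consider the equation with damping $f_\sigma<f$. By \eqref{key}, its periodic orbits are attracting. So is its equilibrium: the first focal value is a positive multiple of $f_\sigma'g''-f_\sigma''g'=\Psi''$ (in the coordinate with $\varphi=0$), which is negative by \eqref{key}. Its flow would cross any periodic orbit of the original equation outwards. The Poincar\'e--Bendixson theorem in backward time then gives a contradiction, so there is no such orbit.

\emph{The case $\beta<1$.} With $\xi=x$ and $s=\ln x$, we get $-f=\gamma x-\beta-a/x$ and $g=\beta N/x$. In the notation of Lemma~\ref{cubic}, $a=\gamma\xi_0p$, $b=\beta/\gamma<1/2$, $\gamma=1/(1-b)$, and
\[
R(N^*)=2+\frac{b^2}{1-b},\qquad R(N)\le\bar R:=(1+3\gamma)p+\frac{\gamma b}{p+b}.
\]
Put $p_0=\max\{b/\sqrt2,(1-2b)/3\}$. There are five subcases.
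\begin{enumerate}
\item $b\ge1/3$. Then $R(N^*)\le27b/4$, by convexity and the values at $b=1/3$ and $b=1/2$. So (A) holds.
\item $b\le1/3$ and $p\ge1/2$. Then $R(N^*)\le4p+4b$, so (B) holds.
\item $b\le1/3$ and $p_0\le p\le1/2$. The inequality $\bar R\le(2p+b)^2/p$ is equivalent to $3p+1/(p+b)\le(1-b)(4+b/p)$. The right side is at least $4-2b-2b^2$. The left side is convex in $p$, and is below this bound at $p=(1-2b)/3$ and at $p=1/2$. So (B) holds.
\item $1/4\le b\le1/3$ and $p\le p_0=b/\sqrt2$. As $\bar R$ is convex in $p$, the quotient $\bar R/b$ is at most the larger of $\gamma/b\le16/3$ and $(1+3\gamma)/\sqrt2+(2-\sqrt2)\gamma/b$. The latter is convex in $b$, and is less than $6.7$ at both ends. So (A) holds.
\item $b\le1/4$ and $p\le p_0$. We show that there is no periodic orbit.
\end{enumerate}
In the last subcase $\beta\le1/3$, and $y_0:=\xi_0+\gamma p=b+p(2-b)/(1-b)\le2/3$. Indeed, $p=(1-2b)/3$ gives $y_0=2/3-b^2/(3-3b)$, and $p=b/\sqrt2$ gives $y_0<0.663$. The function $\eta=y-(1-\beta)(x+\beta)$ satisfies $\dot\eta=\text{const}+(x-\beta)\eta$, and is positive at the equilibrium by \eqref{ye}. So a periodic orbit lies in $\eta>0$.

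It must cross $x=\xi_0$ in both directions, and $\dot x>0$ on this line exactly when $y<y_0$. Hence it enters the triangle $\{x\ge\xi_0,\ y\le y_0,\ \eta>0\}$. In this triangle $x<y_0/(1-\beta)-\beta\le2/3$. Also $c\le2\xi_0\gamma p\le y_0^2/2\le y_0/3$, so $\dot y<0$ on the top side. The orbit therefore cannot leave the triangle, a contradiction.
\end{proof}

\begin{lemma}\label{famIV}
If $0<\alpha\le2\mu$, then $\dot x=\alpha x+x^2-\nu xy+\mu y^2$, $\dot y=x-y^2$ has at most one positive limit cycle.
\end{lemma}
\begin{proof}
Let $m(w)=w^2-\nu w+\alpha+\mu$. Positive equilibria are points $(y^2,y)$ with $m(y)=0$. The discriminant of the Jacobian matrix there is $(y^2-\mu)^2+4y(y-\alpha)$, so a focus has $y<\alpha$. With $w=x/y$ and $t(w)=-w^2+(\nu-1)w-\mu$, we have
\[
\dot w=w(\alpha-w)-y\,t(w),\qquad\dot y=y(w-y).
\]
A periodic orbit cannot meet a ray where $\alpha-w$ or $t$ vanishes, so both are positive on it. Write $D=w^2-2w-\mu=(w-w_0)(w+p)$, so that $w_0=p+2$ and $\mu=pw_0$. Eliminating $y$ gives $\varphi=m'/t$, $f=-(\alpha-w)D/t$ and $Eg/f=Ew^2m/D$. We compute
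\[
\Big(\frac{Eg}f\Big)'=\frac{Ew}{tD^2}\,J,\qquad J=2(w+\mu)t^2-(\alpha-w)\big[(w^2+\mu)t-D(D+w)\big].
\]
Note that $E$, $t$ and $D$ do not depend on $\alpha$.

The orbit must cross $w=w_0$, so $w_0<\alpha\le2\mu$ and $t(w_0)>0$. With $v=\nu-w_0$, these give $p>1/2$ and $v>p+1$. We have $m(w_0)=\alpha-\alpha_*$, where $\alpha_*=w_0(v-p)$. For $\alpha=\alpha_*$,
\[
J=(w-w_0)^2Q,\qquad Q=\big((2p+1)v-3p\big)w^2-p(v^2-2v+3pw_0)w+2p^2w_0v .
\]
We claim that $Q>0$ if $\alpha_*\le2\mu$, that is, if $v\le3p$. We need
\[
v^2-2v+3pw_0<\sqrt{8w_0v\big((2p+1)v-3p\big)} .
\]
The left side is positive and convex in $v$, and the right side is concave. At $v=p+1$ and $v=3p$, the squared inequality reads $(4p^2+6p-1)^2<8(p+1)(p+2)(2p^2+1)$ and $p^4<p^3(p+2)$. Both are true, which proves the claim.

If $\alpha>\alpha_*$, then $Eg/f$ is the sum of an increasing function and $(\alpha-\alpha_*)Ew^2/D$. So Corollary~\ref{one}(a) applies.

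If $\alpha\le\alpha_*$, we show that $J\ge0$ for $0<w<\alpha$, so that Corollary~\ref{one}(c) applies. As $J$ is affine in $\alpha$ and nonnegative at $\alpha=w$, it suffices to treat $\alpha=\min(\alpha_*,2\mu)$. By the claim, only $\alpha=2\mu$ with $\nu>4p+2$ remains. Then $t>t_0$, where $t_0(w)$ is the value of $t$ for $\nu=4p+2$, and the claim gives $J\ge0$ at $t=t_0$. As a quadratic in $t$, $J$ has discriminant $(2\mu-w)\Delta$, where
\[
\Delta=-9w^5+(24-6\mu)w^4+(38\mu-16)w^3+20\mu(\mu-2)w^2-33\mu^2w-6\mu^3 .
\]
Since $\mu>5/4$, the coefficients have two sign changes. So $\{w>0:\Delta>0\}$ is an interval, and it contains $w_0$. Outside this interval $J\ge0$ for all $t$. Inside it, $t_0$ never equals the minimiser of $J$, at which $J<0$. At $w_0$ we have $t_0=2\mu-w_0$, which is twice the minimiser. By continuity $t_0$ exceeds the minimiser throughout, and so $J\ge0$ for $t>t_0$.
\end{proof}

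\begin{lemma}\label{famV}
Let $b,c,h>0$, $\beta\ge0$ and $\beta a\le0$. Then $\dot x=x(x+a)-(x-c)y$, $\dot y=bx-hy-\beta xy$ has at most one limit cycle in $x>c$.
\end{lemma}
\begin{proof}
Put $\xi=x-c$, $d=c+a$, $\gamma=1-\beta$ and $\delta=h+\beta c$. With $s=\ln\xi$,
\[
-f=\gamma\xi-\delta-cd/\xi,\qquad g=N/\xi,\qquad N=(\xi+c)\big(b\xi-(\delta+\beta\xi)(\xi+d)\big).
\]
At the focus $N$ increases through a positive zero, which forces $d>0$ and $b>\delta$. We may then assume $\gamma>0$, and write $-\xi f=\gamma(\xi-\xi_0)(\xi+p)$ with $\xi_0,p>0$. After reversing time,
\[
\frac gf=-\frac\beta\gamma\xi+\text{const}+\frac{r_1}{\xi+p}+\frac{r_0}{\xi-\xi_0},\qquad r_1=-\frac{N(-p)}{\gamma(\xi_0+p)} .
\]
By Corollary~\ref{one}, it suffices that the sum of the first three terms be monotone. This is clear for $\beta=0$. For $\beta>0$, the polynomial $-\xi f$ has the value $c(h-a)>0$ at $\xi=-c$, so $p<c$ and $0<\delta-\beta p<b$. Hence $N(-p)=(c-p)\big((\delta-\beta p)(p-d)-bp\big)<0$, and $r_1>0$.
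\end{proof}

\subsection{Proof of Theorem~\ref{main}}

That \eqref{bautin} admits two limit cycles is shown in \cite{BBH}. For the upper bounds, suppose that there is a limit cycle, and let $J$ be the Jacobian matrix at its focus. By Lemma~\ref{quad}, $J_{12}J_{21}<0$, and so $\X+\Y$ is a source. By the same lemma we may assume that neither axis is invariant. The Dulac function $1/(xy)$ then gives negative divergence unless $a_{20}>0$ or $b_{02}>0$. By symmetry, assume $a_{20}>0$. In the trimolecular case this means that $2\X\to3\X$ is present.

Let $\Sigma$ be the set of sources other than $2\X$ and $\X+\Y$. If $\Sigma$ has two elements, then each source has exactly one reaction, the network is trimolecular, and $b_{20}=0$. We cannot have $\Sigma\subseteq\{2\Y\}$, as positive equilibria would not be isolated. We cannot have $\Sigma=\{\Y,2\Y\}$, as $y=0$ would be invariant. Six cases remain.

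\begin{description}
\item[Case 1: $\Sigma\subseteq\{\0,\X\}$.] Here $a_{11}\neq0$, and $w=a_{11}y-b_{11}x$ gives the system in Lemma~\ref{famI}, with $a_0=a_{00}$, $a_2=a_{20}+b_{11}$ and $g_i=a_{11}b_{i0}-b_{11}a_{i0}$. So there are at most two limit cycles. Two require $a_0g_1\ne0$, and hence $\Sigma=\{\0,\X\}$. Then $\dot y=0$ forces $b_{11}<0$, and the conditions in the lemma become
\[
a_{00}>0,\qquad |b_{11}|<a_{20},\qquad a_{11}b_{10}+|b_{11}|a_{10}<0,\qquad\Big(1-\frac{|b_{11}|}{a_{20}}\Big)\Big(1+\frac{a_{11}}{|b_{11}|}\frac{b_{00}}{a_{00}}\Big)>3 .
\]
By trimolecularity, $a_{11}/|b_{11}|\in\{-1,0,1,2\}$ and $b_{00}/a_{00}\in\{0,\frac12,1,2\}$. Both must therefore equal $2$, giving the reactions $\X+\Y\to3\X$ and $\0\to\X+2\Y$. Now $2b_{10}+a_{10}<0$ forces $\X\to\0$, and the network is \eqref{bautin}.

\item[Case 2: $\Sigma=\{\Y\}$.] As no axis is invariant, $a_{01},b_{20}>0$. In the trimolecular case the latter needs a second reaction with source $2\X$. So $\X+\Y$ and $\Y$ always have one reaction each. From $\dot x=0$ we get $a_{11}<0$. Rescaling gives the system in Lemma~\ref{famII}, with $\varepsilon=b_{11}/a_{20}$, $h=-b_{01}/a_{20}$ and $c=a_{01}/|a_{11}|$. If $\varepsilon<0$, then $\X+\Y\to\0$ is present, and $-\varepsilon c=a_{01}/a_{20}\ge h$.

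\item[Case 3: $\Sigma=\{\0,2\Y\}$.] Put $u=x/y$ and $v=1/y^2$, and divide the vector field by $y$. We obtain
\[
u'=(a_{00}-b_{00}u)v+(a_{20}-b_{11})u^2+(a_{11}-b_{02})u+a_{02},\qquad v'=-2v(b_{00}v+b_{11}u+b_{02}).
\]
This is a quadratic system with an invariant line, so Lemma~\ref{quad} applies.

\item[Case 4: $\Sigma=\{\0,\Y\}$.] From $\dot x=0$ we get $J_{12}<0$. So $a_{11}<0<b_{11}$, and we have $\X+\Y\to(1+e)\Y$ with $e\in\{1,2\}$. From $\dot y=0$, the reaction with source $\Y$ is $\Y\to l\X$. If $l\ge1$, then $x+y$ strictly increases; so $l=0$. The last reaction is $\0\to i\X+j\Y$, with $i,j\ge1$ as no axis is invariant. Rescaling gives the system in Lemma~\ref{famIII}, with $c/a=j/(ei)\le2$.

\item[Case 5: $\Sigma=\{\X,2\Y\}$.] Here $a_{02},b_{10}>0$, and trimolecularity gives $0\le-b_{02}\le2a_{02}$. At the focus,
\[
J=\begin{pmatrix}a_{20}x-a_{02}y^2/x&a_{11}x+2a_{02}y\\-b_{02}y^2/x&b_{11}x+2b_{02}y\end{pmatrix}.
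\]
So $J_{21}>0>J_{12}$, and the reaction with source $\X+\Y$ has product $(1+e)\Y$. From $\dot y=0$ and $J_{12}<0$ we get $b_{11}x<-b_{02}y\le2a_{02}y<|a_{11}|x$, and so $e\le0$.

If $a_{10}\le0$, then $\dot x=0$ gives $J_{11}\ge|J_{12}|y/x$. Also $J_{22}\le-2J_{21}x/y$, so $\det J<0$, which is impossible. Hence $\X\to2\X+\Y$ is present. If $e=-1$, then $x-y$ strictly increases; so $e=0$. Rescaling gives the system in Lemma~\ref{famIV}, with $\alpha/\mu=-b_{02}/a_{02}\le2$.

\item[Case 6: $\Sigma=\{\X,\Y\}$.] Here $a_{01},b_{10}>0$. If the product of $\X+\Y$ has molecularity two or more, then $x+y$ strictly increases. So this product is $\X$, $\Y$ or $\0$.

If it is $\X$, eliminating $y$ gives a Li\'enard equation for $x$ with $f$ affine and $g$ cubic. We may assume that $f$ is a positive multiple of $s=x-x_0$. Then $\lambda_\pm=L(z)\pm(c_0+c_1z)/\sqrt z$ with $L$ affine, and Corollary~\ref{one} applies.

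Otherwise, rescale time so that $a_{20}=1$, and put $c=a_{01}/|a_{11}|$. A periodic orbit cannot meet the line $x=c$, and $J_{21}=-b_{01}y/x$. If the focus has $x>c$, then $J_{12}<0$, so $b_{01}<0$. The reactions $\X+\Y\to\0$ and $\X\to2\X+\Y$ cannot then both occur, as $x-y$ would strictly increase. So Lemma~\ref{famV} applies after rescaling $y$.

If the focus has $x<c$, then $b_{01}>0$, $b_{11}<0$ and $a_{10}<0$. The remaining reactions are thus $\X+\Y\to\0$, $\X\to j\Y$ and $\Y\to\X+2\Y$, with rate constants $\kappa_2,\kappa_3,\kappa_4$, say. In the variables $\eta=c-x$ and $w=y-x$ we obtain the system in Lemma~\ref{famI}, with $a_0=c(\kappa_3-c)$ and $a_2=\kappa_2-1$. Here $\dot w$ vanishes at $\eta=c$ and at the focus, $\eta_e=c-(j+1)\kappa_3>0$. Hence $a_2g_0/(a_0g_2)=\eta_e(1-\kappa_2)/(c-\kappa_3)<1$, and there is at most one limit cycle. Since the sign of $b_{01}$ distinguishes $x>c$ from $x<c$, the two possibilities exclude each other.\qed
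\end{description}

\begin{remark}
We add three comments.
\begin{enumerate}[(a)]
\item The theorem settles the 91 networks left open in \cite[Section 7]{BBH}. It also covers the networks which admit no Andronov--Hopf bifurcation.
\item Network \eqref{bautin} is the only one in the class which admits a fold bifurcation of limit cycles, of any amplitude. No network in the class has a limit cycle of multiplicity three or more.
\item Case 1 shows that a network whose sources are among $\0$, $\X$, $2\X$, $\X+\Y$ has at most two limit cycles, whatever its molecularity and number of reactions.
\end{enumerate}
\end{remark}

\section{Homoclinic bifurcation}\label{sec:hom}

The seven networks in \cite[Section 5]{BBH} which admit fold and Andronov--Hopf bifurcations, but no Bogdanov--Takens bifurcation, all have the form
\begin{equation}\label{seven}
2\X\to3\X\qquad\X+\Y\to(1+e)\Y\qquad\Y\to\0\qquad2\Y\to i\X+(2-j)\Y,
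\end{equation}
with $j\in\{1,2\}$ and $\theta=ei/j\ge1$. We show that they approach the full Bogdanov--Takens family as the rate constants degenerate.

We use the following result of Perko \cite{P}, in the normalisation of \cite{GGPT}. There is an analytic function $b^*(m)$, $m>0$, with $m-1<b^*(m)<m$, such that
\begin{equation}\label{BT}
X''=-m^2+bX'+X^2+XX'
\end{equation}
has a homoclinic loop exactly when $b=b^*(m)$.

\begin{theorem}\label{hom}
Every network \eqref{seven} with $\theta\ge1$ admits a homoclinic orbit to a positive saddle.
\end{theorem}
\begin{proof}
For any $\mu,\delta>0$, a choice of rate constants and a rescaling of $y$ give
\[
\dot x=x^2-xy+\mu y^2,\qquad\dot y=y\big((\theta\delta/\mu)x-\delta y-1\big).
\]
Put $h=2\theta-1$ and $\mu=(1-\delta^2\Delta^2)/4$. Define $v$ and $\omega$ by $y=(1+\delta\omega)/(h\delta)$ and $x=(\frac12+\delta v)y$. In these variables the vector field extends analytically to $\delta=0$, where it reads
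\[
\dot v=\frac{v^2-\Delta^2/4}h-\frac\zeta2,\qquad\dot\omega=\zeta,\qquad\zeta=\omega+\frac{4\theta v}h .
\]
Eliminating $\omega$ gives $h\ddot v-(2v-1)\dot v+v^2-\Delta^2/4=0$. With $X=-4v/h$ and time $-t/2$, this is \eqref{BT} with $b=2/h$ and $m=2\Delta/h$.

The analytic function $b^*(m)-b$ is negative at $m=b$ and positive at $m=b+1$. So it changes sign at some $m_0$ in between. The parameter $b$ rotates the vector field of \eqref{BT}, so the signed distance between the two separatrices has nonzero derivative in $b$. This distance therefore changes sign as $m$ passes through $m_0$. By continuity, for each small $\delta>0$ it vanishes for some $\Delta$. The resulting loop stays bounded in $(v,\omega)$ as $\delta\to0$, and so lies in the positive quadrant.
\end{proof}

Together with the 33 networks admitting Bogdanov--Takens bifurcation, this shows that all 40 networks in \cite{BBH} which admit both fold and Andronov--Hopf bifurcations admit homoclinic orbits.

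\section{Networks of higher molecularity}\label{sec:high}

The bound of two fails for four reactions once a single large product complex is allowed.

\begin{theorem}\label{three}
If $\rho=i/j$ is greater than $6$ and sufficiently close to $6$, then the network
\[
2\X\to(2+i)\X+j\Y\qquad\X+\Y\to\Y\qquad\X\rightleftarrows\Y
\]
admits at least three limit cycles.
\end{theorem}
\begin{proof}
Let $\xi_0>1$ and $c>\sqrt{\xi_0}$, and put $d=\xi_0/c$, $\delta=\xi_0-1$. A choice of rate constants and a rescaling of $y$ give
\[
\dot x=x^2-(c-d)x-(x-c)y,\qquad\dot y=(\delta/c)\big(x^2/\rho+(c-d)x-cy\big).
\]
With $\xi=x-c$ and $s=\ln\xi$, we obtain a simple Li\'enard equation:
\[
-f=\frac{(\xi-\xi_0)(\xi+1)}\xi,\qquad g=\frac\delta{c\rho}\,\frac{(\xi+c)^2(\xi-\rho d)}\xi .
\]
For $c=\rho$, the positive equilibrium lies at $\xi_0$. After reversing time, $g/f$ is a positive multiple of $\lambda=(\xi+\rho)^2/(\xi+1)$. By Lemma~\ref{comp}(i), small orbits spiral inwards or outwards according to the sign of $\lambda_+-\lambda_-$ for small $z$. If moreover $\xi_0=\rho-2$, then
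\[
\frac{d\lambda}{dz}=\Phi(\xi)=\frac{\xi^2(\xi+\xi_0+2)}{(\xi+1)^3},
\]
and $\Phi'(\xi_0)$ has the sign of $4-\xi_0$.

Start with $c=\rho=6$ and $\xi_0=4$. Then $d^2\lambda/dz^2=-3\xi^3/(\xi+1)^5$ is increasing at $\xi=4$, so $\lambda_+>\lambda_-$. Now make three successively smaller changes.
\begin{enumerate}
\item Increase $\rho$ to $i/j$, keeping $c=\rho=\xi_0+2$. Then $\Phi'(\xi_0)<0$, so $\lambda_+<\lambda_-$.
\item Increase $\xi_0$. Then $d\lambda/d\xi>0$ at $\xi_0$, so $\lambda_+>\lambda_-$.
\item Move $c$ away from $\rho$, in the direction which gives a hyperbolic focus of the opposite stability.
\end{enumerate}
Each change reverses the stability of the focus and preserves the trapping annuli already obtained. Each therefore creates a further limit cycle.
\end{proof}

\section{Conclusions}\label{sec:con}

For planar, quadratic, trimolecular networks with at most four reactions, the local classification in \cite{BBH} turns out to predict the maximum number of limit cycles correctly: two in one network, and at most one in all others. Homoclinic orbits are different, since they also occur in networks with no Bogdanov--Takens point.

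For four reactions and unrestricted product molecularity, we have only the lower bound of three. We do not know whether three is the maximum, and our criteria cannot decide this, as they never give a bound above two. We have also not determined whether the 40 networks in Section~\ref{sec:hom} are the only trimolecular ones with four reactions which admit homoclinic orbits.

\end{document}
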